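# Stability Limits of the Hadron-Quark Mixed Phase in Hybrid Stars

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Pulsars of two solar masses [1] compress matter to several times nuclear density, where quarks may be deconfined. If the quark-hadron surface tension is small enough, deconfinement proceeds through a mixed phase [2], which fills a range of baryon densities $n_1<n<n_2$. Contrera, Spinella, Orsaria and Weber [3] combined the NL3 hadronic model with a non-local Nambu–Jona-Lasinio model and obtained stars of $2.0$–$2.4\,M_\odot$ with extended mixed-phase cores. Each of their three sequences becomes unstable before the central density $n_c$ reaches $n_2$, so no pure quark core forms. Other equations of state (EoS) give sometimes the same answer and sometimes the opposite one [4–7]. In each case the answer comes from integrating a particular model.

A model-independent criterion is known for a sharp interface. Extending work of Ramsey and Lighthill [8], Seidov [9] showed that a jump in energy density from $\varepsilon_1$ to $\varepsilon_2$ at pressure $P_1$ destabilizes a star at once if
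$$\varepsilon_2+3P_1>\tfrac32(\varepsilon_1+3P_1).\tag{1}$$
This remains the reference criterion in recent work [10,11], but it concerns an infinitesimal core and does not apply to a continuous EoS. Small mixed-phase cores have been treated by linear response [12], and finite cores have been surveyed numerically for chosen hadronic models [5,13,14]. We know of no criterion for loss of stability inside a mixed phase that is independent of the hadronic model.

Here such criteria are derived in general relativity. We obtain an instability test that involves only the core and holds for a mixed phase of any width and shape. For a constant sound speed $c_s$ it gives explicit limits on the central density. For example, if $1/5\le P_1/\varepsilon_1\le c_s^2\le1/3$, stability is lost below $3n_1$ for every causal hadronic EoS with $P\le\varepsilon/3$. For narrow mixed phases we find the exact threshold. When the density is linear in the chemical potential, the factor $3/2$ in Eq. (1) becomes $\pi/2$.

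## 2 Stability of the Mixed Phase

We consider cold, non-rotating stars of finite radius $R$, with $G=c=1$. The function $\varepsilon(P)$ is continuous, increasing and piecewise smooth. Subscripts 1 and 2 mark the beginning and end of the mixed phase. Matter stays in equilibrium during an oscillation, so $c_s^2=dP/d\varepsilon$. This is the assumption under which the mass peak ends the stable branch, as in Ref. [3]. A star is called stable if it has no growing radial mode.

We use relativistic versions of the classical homology variables [15],
$$\omega=\frac{m+4\pi r^3P}{r-2m},\qquad f=\frac{4\pi r^3P}{m+4\pi r^3P},\qquad U=\frac{4\pi r^3(\varepsilon+P)}{m+4\pi r^3P},$$
$$\psi=\frac{P}{\varepsilon+P}=\frac fU,\qquad V=\frac\omega\psi,\qquad \kappa=\frac{\omega}{c_s^2},\qquad S=4+\omega-2f,$$
where $m(r)$ is the enclosed mass. A prime denotes $d/d\ln r$. Then $-\omega$, $-V$ and $-\kappa$ are the logarithmic derivatives of the baryon chemical potential $\mu$, of $P$ and of $n$. The Tolman–Oppenheimer–Volkoff (TOV) equations give
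$$\begin{aligned}
\omega'&=\omega\theta,\qquad \theta\equiv U-1+2f+\omega(U-2),\\
f'&=f(3-2f-U+\omega U)-\omega U,\\
U'&=U(3-2f-U+\omega U-\omega-\kappa),\\
V'&=V(\theta+V-\omega-\kappa).
\end{aligned}\tag{2}$$
With the mean density $\bar\varepsilon=3m/4\pi r^3$ and $d=(\bar\varepsilon-\varepsilon)/(\varepsilon+P)\ge0$, one has
$$U=\frac{3}{1+d+2\psi}\le3,\qquad \theta=2-Ud+\omega(U-2).\tag{3}$$

At zero frequency, the radial pulsation equations [16] for the relative displacement $\xi$ and the Lagrangian pressure perturbation $\Delta P$ are
$$\xi'=(\omega-3)\xi-\frac{\Delta P}{c_s^2(\varepsilon+P)},\qquad \Delta P'=\omega(\varepsilon+P)S\xi-\omega(1+U)\Delta P.\tag{4}$$
We take the regular solution with $\Delta P(0)>0$. By Chandrasekhar's variational principle [16], a star is unstable exactly when some trial function makes
$$W[\varphi]=\int_0^R(\Pi\varphi_r^2-Q\varphi^2)\,dr$$
negative. Here $\Pi=e^{\lambda+3\nu}(\varepsilon+P)c_s^2/r^2$ and $Q=e^{\lambda+3\nu}(\varepsilon+P)\omega S/r^4>0$, with $g_{tt}=-e^{2\nu}$ and $g_{rr}=e^{2\lambda}$. The function $\zeta=r^3e^{-\nu}\xi$ solves the Euler–Lagrange equation, and $\zeta_r$ has the sign of $-\Delta P$.

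If $\Delta P$ vanishes at some $r_0<R$, take $\varphi=\zeta$ inside $r_0$ and continue it as a constant. This gives $W=-\zeta(r_0)^2\int_{r_0}^RQ\,dr<0$. If instead $\Delta P>0$ throughout, then $\zeta$ and $\zeta_r$ are negative. The integral up to any radius then equals
$$\int\Pi\zeta^2\left[(\varphi/\zeta)_r\right]^2dr+\Pi\varphi^2\zeta_r/\zeta\ge0.$$
Thus a star is stable exactly when the ratio of the Eulerian to the Lagrangian pressure perturbation,
$$X=1+\omega(\varepsilon+P)\,\xi/\Delta P,$$
stays finite for $r<R$. Equations (2) and (4) give
$$X'=(1-X)\left[SX-(1+2\omega)U\right]-\kappa X,\qquad X(0)=1.\tag{5}$$

Two other forms of this equation are useful. The quantity $B=U(1-X)/X$ obeys
$$B'=\mathcal R(B)\equiv U\kappa+(1+2\omega)B(B-1)+3\omega UB.\tag{6}$$
With $b=U\Delta P/[\omega(\varepsilon+P)]$ and $a=\xi+b/U$, one has $w\equiv X/U=a/b$ and
$$\begin{aligned}
a'&=(1+2\omega-2f)a-(1+2\omega)b,\qquad b'=USa-[U(2+\omega)+2f]\,b,\\
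w'&=-(1+2\omega)(1-w)+Uw(2+\omega-Sw).
\end{aligned}\tag{7}$$
The coefficients in Eq. (7) stay bounded at the surface. The same linear system follows from varying the TOV equations along the stellar sequence at fixed $P$, with $a=\delta r/r$ and $b=(\delta m+4\pi r^2P\,\delta r)/(m+4\pi r^3P)$. In particular $b(R)=\delta M/M$. At the edge of a core of mass $m_1$ and radius $r_1$,
$$X_1=\frac{\varepsilon_1+P_1}{\varepsilon_{\rm eff}+P_1},\qquad \varepsilon_{\rm eff}=\frac1{4\pi r_1^2}\frac{dm_1}{dr_1},\tag{8}$$
where the derivative is taken along the sequence.

**Eliminating the hadronic envelope.** Assume only that $c_s\le1$ and $P\le\varepsilon/3$ outside some radius $r_1$. Then $\kappa\ge\omega$ and $f\le1/2$ there. Let $N=1+U$ and $\alpha=5U/(6N)$, and define
$$k(U,\omega)=\begin{cases}\min\{1,\ \alpha+\tfrac23\omega\},&U\ge\tfrac32,\\[2pt] \tfrac23U\min\{1,\ \tfrac12+\tfrac23\omega\},&U\le\tfrac32.\end{cases}\tag{9}$$
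We show that every stable star satisfies
$$\Phi\equiv X+\frac V4>k(U,\omega)\qquad\text{for } r_1\le r<R.\tag{10}$$

Using $Vf=U\omega$, Eqs. (2) and (5) combine to
$$\Phi'=(1-\Phi)\left[(4-2f)\Phi-U(1+\omega)\right]+V\left[2\Phi-\frac54-\frac{\omega(U+6)}8\right]+\omega X(1-X)-\kappa\Phi.\tag{11}$$
We check on each of the three pieces of $k$ that $E\equiv(\Phi-k)'$ is negative wherever $\Phi=k$.

(i) Let $U\ge3/2$ and $k=\alpha+2\omega/3\le1$, so that $k'=(\alpha/N)U'/U+2\omega\theta/3$. The coefficient of $\kappa$ in $E$ is $\alpha/N-k<0$. The coefficient of $f$ is
$$-2\left(2k-k^2-\alpha-\alpha/N\right)\le-2\alpha\left(1-\alpha-1/N\right)<0.$$
Setting $\kappa=\omega$ and dropping the terms in $f$ therefore gives
$$E\le E_0+E_1\omega-\tfrac{10}9\omega^2+CV+\omega X(1-X),$$
where
$$E_0=-\frac U6\left(1-\frac{10U}{3N^2}\right)<0,\qquad E_1=\frac{10}3-U-\frac{5U(13+19U-3U^2)}{18N^2},$$
$$C=-\frac{5(3-U)}{12N}+\frac{\omega(14-3U)}{24}.$$
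The bound $E_1\le5/4-U$ is equivalent to $-6U^3+23U^2-4U-15\ge0$. It holds because this cubic is concave on $[3/2,3]$ and positive at both ends.

If $C\le0$, then $X(1-X)\le1/4$ gives $E<(3/2-U)\omega\le0$. If $C>0$, then $0<4C<2\omega$. Writing $V=4(k-X)$ and maximizing over $X$ gives
$$CV+\omega X(1-X)\le4Ck+\frac{(\omega-4C)^2}{4\omega}\le4C+\frac\omega4.$$
The total coefficient of $\omega$ is now at most $23/6-3U/2\le4(3-U)/3$. Maximizing over $\omega$,
$$E<-\frac{5(3-U)}{3N}+\frac43(3-U)\omega-\frac{10}9\omega^2\le(3-U)\left[\frac25(3-U)-\frac5{3N}\right]\le0,$$
since $N(3-U)\le4$.

(ii) Let $U\ge3/2$ and $k=1$. With $Y=1-X=V/4>0$,
$$E=Y\left[3-\tfrac12\omega(U+4)\right]-\omega Y^2-\kappa.\tag{12}$$
On this piece $\omega\ge(6+U)/(4N)>6/(8+U)$, so the bracket is below $2\omega$. Hence $E<-\omega(1-Y)^2\le0$.

(iii) Let $U\le3/2$, and put $Z=\omega/f$ and $A=\min\{2/3,\ 1/3+4\omega/9\}$. Then $\Phi-k=U(w+Z/4-A)$ and
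$$Z'=Z(2U-4+4f-2\omega+UZ).$$
By Eqs. (2) and (7), $(w+Z/4-A)'$ does not contain $\kappa$ and is linear in $U$ at fixed $\omega,f,w$. It suffices to check the two ends of the interval.

At $U=0$ this derivative equals
$$-(1+2\omega)(1-A)-Z\left(\tfrac54+\omega\right)+\omega+\omega A_\omega(1+2\omega-2f),$$
where $A_\omega=dA/d\omega$. It is negative because $Z\ge2\omega$ and $A+\omega A_\omega\le1$.

At $U=3/2$ it equals $2E/3$ from (i) or (ii), evaluated at the value of $\kappa$ that makes $U'=0$. That value is $3/2-2f+\omega/2\ge(1+\omega)/2$. For $\omega\le1$ it is at least $\omega$, so the preceding estimates apply. For $\omega>1$, Eq. (12) gives $E<Y/4-Y^2-1<0$.

Suppose now that $\Phi\le k$ at some $r\ge r_1$ in a stable star. By (i)–(iii) this persists outward, so $w+Z/4\le k/U\le2/3$ up to the surface. At the surface $Z\to\infty$, and $\psi\le\int_0^PdP/(\varepsilon+P)\to0$.

If $b(R)>0$, then $w$ stays finite and $w+Z/4\to\infty$. If $b(R)=0$, then $a(R)\ne0$, and l'Hôpital's rule with Eqs. (2) and (7) gives $b/f\to-Sa/\omega$. Thus $w/Z\to-1/[4+\omega(R)]$, and again $w+Z/4\to\infty$. Both cases are contradictions, which proves Eq. (10).

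**Constant sound speed.** Let the mixed phase have $c_s^2=t\le1/3$, and let $P_1\le\varepsilon_1/3$. In the core $\psi$ lies between $\psi_1$ and $j=t/(1+t)$, so $\psi_0\equiv\min\{\psi_1,j\}\le\psi\le1/4$. We consider the central region in which $\kappa\le5/(3+t)$, which implies $\omega\le2j\le1/2$.

Comparisons that start at the center use the following fact. If $e'\ge\gamma e$, where $e$ stays bounded and $\gamma$ tends to a negative constant as $r\to0$, then $e\ge0$. This follows by multiplying with the integrating factor, which vanishes at $r=0$.

The quantity $d$ obeys $d'=\kappa(1+d)-(3-\omega)d$. Compare it with
$$\bar d=\frac{\kappa}{5-\eta\kappa}\le\frac35,\qquad \eta=\frac43+t.$$
Since $\kappa'=\kappa\theta$, at $d=\bar d$ one finds
$$(\bar d-d)'=d^2\left[\frac83-8t+\frac5{3(1+\eta d)}-U(1+\eta d-5t)\right].$$
The first three terms sum to at least $7/2-8t$. By $U\le3/(1+d)$, the subtracted term is at most $27/8-33t/4$. The bracket is therefore positive, and $d\le\bar d$.

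Equation (3) now gives
$$\theta\ge\theta_-(\kappa)\equiv2-\frac{3\bar d}{1+\bar d+2\psi_0}-\frac{4t\kappa\bar d}{3+2\bar d}>0.$$
Thus $\kappa$ increases outward, and
$$\ln\frac{n_c}n=\int_0^\kappa\frac{d\tilde\kappa}{\theta}\le I(\kappa)\equiv\int_0^\kappa\frac{d\tilde\kappa}{\theta_-(\tilde\kappa)}.\tag{13}$$
The function $\theta_-$ is concave, so $1/\theta_-$ is convex and the trapezoidal rule bounds $I$ from above.

To bound $X$, define
$$L=U(\psi-j),\qquad J=U-1+\tfrac23L=\tfrac13U(2-2j-d)>0,$$
$$B_0=\frac{\omega J}{D},\qquad D=2j-\omega+\tfrac23\omega\max\{L,0\}.$$
For $L=0$, $B_0$ is the exact solution that follows from the familiar scale invariance of $P\propto\varepsilon$. In general Eq. (2) gives
$$L'=LU(d+\omega),\qquad J'=(J+1)U(d+\omega)-U\omega/j,$$
$$\theta=(1+2\omega)J+U(2j-\omega)+\tfrac43L(1-\omega).$$
Hence $L$ keeps its sign, and substitution in Eq. (6) yields
$$B_0'-\mathcal R(B_0)=\frac{2\omega L}{3D}\times\begin{cases}2(1-\omega)B_0,&L\le0,\\ -U\omega\,(1/t+3B_0),&L\ge0.\end{cases}$$
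Both expressions are non-positive, so $B\ge B_0$ while $X>0$. Once $X$ reaches zero it stays non-positive, by Eq. (5). In a stable star, therefore,
$$X\le X_0\equiv U/(U+B_0).\tag{14}$$
At fixed $\omega$ and $\psi$, the ratio $U/B_0$ is convex in $d$. The largest value of $X_0$ is thus taken at $d=0$ or at $d=\bar d$.

Choose $\kappa_*\le5/(3+t)$. Let $X_*$ be this largest value for $\kappa=\kappa_*$ and $\psi=\psi_1$, and let $U_*=3/[1+\bar d(\kappa_*)+2\psi_1]$. Suppose that
$$X_*+\frac{t\kappa_*}{4\psi_1}\le k(U_*,t\kappa_*),\qquad n_2\ge n_1e^{I(\kappa_*)}.\tag{15}$$
As $n_c$ rises from $n_1$, the maximum of $\kappa$ over the core changes continuously from zero. Until it reaches $\kappa_*$, this maximum lies at the edge of the core. By Eq. (13) it reaches $\kappa_*$ at some $n_c\le n_1e^{I(\kappa_*)}$. If that star were stable, Eqs. (14) and (15) would contradict Eq. (10). It is therefore unstable.

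For the whole range $1/5\le P_1/\varepsilon_1\le t\le1/3$ one can take $\kappa_*=3/2$. Here $L\le0$ and $\bar d\le3/5$, so
$$X_*\le\frac{5(1-3t)}{12-18t}\le\frac12-\frac{5t}4,$$
where the second step follows from $45t^2-18t+2>0$. For $1/6\le\psi_1\le1/5$, we have $U_*\ge3/2$, $k\ge1/2+t$ and $V/4\le9t/4$. For $1/5\le\psi_1\le1/4$, we have $U_*\ge10/7$, $k\ge\frac{20}{21}(1/2+t)$ and $V/4\le15t/8$. In both cases $k-V/4\ge1/2-5t/4$, as required.

The integral $I$ is largest for $t=1/3$ and $\psi_0=1/6$. At $\kappa=0,\frac38,\frac34,\frac98,\frac32$, its integrand is at most $0.5,\ 0.554,\ 0.646,\ 0.822,\ 1.277$. Hence
$$I(3/2)<1.092<\ln3.\tag{16}$$

**Narrow mixed phases.** We now allow any density profile. Fix the hadronic EoS, with non-zero sound speed at the onset, and assume that the hadronic star with $P_c=P_1$ is stable and has $dM/dP_c>0$. Put $h=\ln(\mu_2/\mu_1)$ and $H=h^{-1}\ln(\mu/\mu_1)$. Let $h\to0$ in such a way that
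$$\frac{\varepsilon+3P}{\varepsilon_1+3P_1}\to F(H)$$
uniformly on $[0,1]$, together with its first derivative, where $F_H>0$.

Set $r^2=hz^2/[4\pi(\varepsilon_1+3P_1)]$. At bounded $z$, both $\omega$ and $P-P_1$ are $O(h)$, while $U\kappa\to z^2F_H$. For a star with central value $H=s\in(0,1]$, the TOV equations and Eq. (6) become
$$H_{zz}+\frac2zH_z=-F(H),\qquad y_{zz}+F_H\,y=0,\qquad B=1-\frac{zy_z}y,\tag{17}$$
with $H(0)=s$, $H_z(0)=y(0)=0$ and $y_z(0)=1$. The core ends at the first zero $z_1$ of $H$. Beyond it $F=1$ and $y$ is linear.

Suppose that $y_z$ vanishes inside the core. Since $y$ is concave while positive, it reaches zero at a finite $z$, where $w=0$. From there Eq. (7) gives $w'\le-1-2Uw^2$, with $U$ bounded away from zero. Thus $b$ has a simple zero at finite $z$. This zero persists for small $h$, and the star is unstable.

Suppose instead that $y_z>0$ on $[0,z_1]$. Then $0\le B<1$, and $B<1/4$ at some fixed $z_2>z_1$. Beyond $z_2$, both $\omega$ and $\kappa$ are $O(r^2)$ uniformly in $h$. Equation (6) therefore keeps $0\le B\le1/4$ out to a small radius $r_0$ that is independent of $h$.

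On this interval, the difference $e$ between $B$ and its value in the onset star obeys $e'=\gamma e+\rho$. Here $\gamma\le-1/4$, and $\rho=O(r^2)$ tends to zero at fixed $r$, because the background converges to the onset star. The inner end of the interval shrinks to $r=0$, so $e(r_0)\to0$. Continuous dependence in Eq. (7) then gives $b>0$ up to and including the surface. The star is stable for small $h$.

This stable case always occurs when $F(s)<3/2$. Let $\bar F$ be the volume average of $F$, and put $\sigma=3(1-F/\bar F)$. Equation (17) gives
$$\sigma'=z^2F_H-\sigma(3-\sigma),\qquad (B-\sigma)'=(B+\sigma-1)(B-\sigma)+2\sigma,$$
so $B\ge\sigma$. The quantity $T=B+3(F-1)/\bar F$ starts at $3[1-1/F(s)]<1$ and obeys
$$T'=(1-B)(\sigma-B)+\sigma(T-1).$$
While $T<1$ we have $B<1$, so the first term is non-positive. Hence $T$ stays below 1, and $y_z$ cannot vanish.

Finally, let $F=1+\beta^2H$. This is the narrow limit of a pressure quadratic in $\mu$, the form used in Ref. [14] to model a mixed phase with surface tension. Equation (17) is then solved by the classical polytrope of index one [15],
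$$F(H(z))=F(s)\frac{\sin\beta z}{\beta z},\qquad y=\frac{\sin\beta z}{\beta}.$$
The edge of the core satisfies $\beta z_1/\sin\beta z_1=F(s)$, and $y_z$ first vanishes at $\beta z=\pi/2$. The star is therefore stable for $F(s)<\pi/2$ and unstable for $F(s)>\pi/2$.

## 3 Results and Conclusions

By Eqs. (8) and (10), a hybrid star is unstable whenever its core satisfies
$$\frac{\varepsilon_1+P_1}{\varepsilon_{\rm eff}+P_1}+\frac{\varepsilon_1+P_1}{4P_1}\,\frac{m_1+4\pi r_1^3P_1}{r_1-2m_1}\le k(U_1,\omega_1),\tag{18}$$
with $k$ given by Eq. (9). Every quantity here is fixed by the central pressure and the EoS above $P_1$. The mixed phase may have any width and shape, so the test also applies at non-zero surface tension. When it is met, the star is unstable for every causal hadronic envelope with $P\le\varepsilon/3$.

For a constant sound speed, Eq. (15) is a condition on the EoS alone. If $1/5\le P_1/\varepsilon_1\le c_s^2\le1/3$ and $n_2\ge3n_1$, the stable branch that continues the hadronic stars ends below $n_c=3n_1$. It contains no pure quark matter, whatever the quark EoS. Table 1 gives sharper limits for several cases, including softer mixed phases.

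| $P_1/\varepsilon_1$ | $c_s^2$ | $\kappa_*$ | $X_*+t\kappa_*/4\psi_1$ | $k(U_*,t\kappa_*)$ | Limit on $n_c/n_1$ |
|---|---|---|---|---|---|
| 1/3 | 1/3 | 1.25 | 0.7757 | 0.7850 | 2.20 |
| 1/4 | 1/3 | 1.36 | 0.8022 | 0.8126 | 2.48 |
| 1/4 | 1/4 | 1.38 | 0.7325 | 0.7412 | 2.47 |
| 1/4 | 1/10 | 1.54 | 0.6017 | 0.6075 | 2.89 |
| 1/5 | 1/5 | 1.48 | 0.6958 | 0.7101 | 2.72 |
| 1/5 | 1/10 | 1.54 | 0.6131 | 0.6144 | 2.89 |

Table 1: The two sides of the first inequality in Eq. (15), rounded up and down respectively. The last column bounds $e^{I(\kappa_*)}$ using four equal trapezoids. If $n_2/n_1$ exceeds it, stability is lost before pure quark matter appears.

A disconnected stable branch [6] cannot be excluded without some assumption on quark matter. Suppose, however, that the same linear EoS with $1/5\le P_1/\varepsilon_1\le c_s^2\le1/3$ continues to all higher densities. Then $\psi$ stays in $[1/6,1/4]$, and the estimate leading to Eq. (16) applies at whichever radius $\kappa$ first reaches $3/2$. In that case every star with $n_c\ge3n_1$ is unstable.

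For narrow mixed phases, Eq. (17) decides stability for any profile, apart from the marginal case in which $y_z$ first vanishes at $z_1$. The threshold is never below Seidov's. For the linear profile, stability is lost inside the mixed phase if
$$\varepsilon_2+3P_1>\frac\pi2(\varepsilon_1+3P_1).\tag{19}$$
If the inequality is reversed, the star with $P_c=P_2$ is stable, and by continuity so are stars with small pure quark cores. Seidov's condition is therefore not the zero-width limit of the condition for excluding a pure quark core. For contrasts between $3/2$ and $\pi/2$, a sharp interface destabilizes the star at once, while an arbitrarily thin linear mixed phase allows a small stable quark core.

For $1/5\le P_1/\varepsilon_1\le1/3$, Eq. (19) corresponds to a threshold $n_2/n_1$ between 1.76 and 1.86. The three models of Ref. [3] have $n_2/n_1=2.54$, $2.18$ and $2.01$, all above this range. Of the eight models in Tables VI and VII of Ref. [4], the three with pure quark cores have $n_2/n_1\le1.81$. The other five reach their maximum mass at $n_c/n_1=1.74$–$2.13$.

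This agreement is only a comparison, because those mixed phases are not narrow and their sound speed is not constant. The limits in Table 1 are sufficient but not optimal, and they do not by themselves reproduce the individual sequences of Ref. [3]. Those would have to be tested with Eq. (18) and the tabulated EoS. All results assume rapid conversion between the phases, and slow conversion can extend stability beyond the mass peak [11,17].
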